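\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\unb}{u_{nb}}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}
\title[Unknotting number and connected sums: symbionts]{Unknotting number and connected sums: Which knots have symbionts?}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
Brittenham and Hermiller conjecture that every non-trivial knot $K$ has a
symbiont, a knot $J$ with $u(K\#J)<u(K)+u(J)$. We show that the corresponding
statement is false in every closed orientable 3-manifold other than $S^3$, and
false for links in $S^3$. With band moves in place of crossing changes, we show
that it is true for every non-trivial knot. The original conjecture remains open.
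\end{abstract}

\section{Introduction}\label{sec:intro}

The \emph{unknotting number} $u(K)$ of a knot $K$ in $S^3$ is the least number
of crossing changes that turn $K$ into the unknot. A connected sum can be
unknotted one summand at a time, so $u(K\#J)\leq u(K)+u(J)$. Equality was
expected for many decades, until Brittenham and Hermiller \cite{bh25} showed
that $u(7_1\#\overline{7_1})\leq 5$. In \cite{bh26} they call $K$ and $J$
\emph{symbionts} when the inequality is strict, and they find symbionts for
$4_1$ and $5_1$. Dranowski, Kabkov and Tubbenhauer then found infinitely many
symbionts for $4_1$ \cite{dkt1} and for $3_1$ \cite{dkt2}, by varying a twist
region in the partner. The main question raised in \cite{bh26} is how far the
phenomenon extends.

\begin{conjecture}[{\cite[Conjecture~5.1]{bh26}}]\label{conj:bh}
Every non-trivial knot in $S^3$ has a symbiont.
\end{conjecture}

Computation cannot settle this in either direction. A proof has to build a
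partner for an arbitrary $K$. A counterexample has to satisfy
$u(K\#J)=u(K)+u(J)$ for an arbitrary $J$, including the many knots whose
unknotting number no invariant is known to detect. The known cases of
additivity, surveyed in \cite[Section~5]{bh26}, restrict both summands.
Scharlemann's theorem \cite{scha85}, for example, asks that both have
unknotting number one.

We do not settle Conjecture \ref{conj:bh}. We do settle the statements obtained
from it by changing one ingredient: the ambient space, the number of
components, or the move. The first two become false, and the third becomes true.

We begin with the ambient space. A knot in an oriented 3-manifold $M$ is
\emph{trivial} if it bounds an embedded disk. For a null-homotopic knot
$K\subset M$, let $u(K)$ be the least number of crossing changes that make it
trivial. For a knot $J\subset S^3$, the sum $K\#J$ is formed by tying $J$ into
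$K$ inside a small ball. At the instant of a crossing change the knot has one
double point, which divides it into two loops. These are freely homotopic as
unoriented loops, because the whole curve is null-homotopic. We call either one
the \emph{loop} of the crossing change, and we call the change \emph{essential}
if its loop is not null-homotopic. The \emph{sign} of the change is the sign of
the crossing that it creates.

\begin{theorem}\label{thm:manifold}
Let $M$ be a closed connected oriented 3-manifold, or an open solid torus.
Suppose that $K\subset M$ is obtained from the trivial knot by $n$ essential
crossing changes, and that any two of them with freely homotopic unoriented
loops have the same sign. Then $u(K)=n$, and
\[
u(K\#J)=u(K)+u(J)\qquad\text{for every knot } J\subset S^3 .
\]
In particular, every closed connected orientable 3-manifold other than $S^3$
contains, for each $n\geq 1$, a knot with unknotting number $n$ and no symbiont.
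\end{theorem}

For $n=1$ the condition on signs is empty. So a knot that can be unknotted by a
single essential crossing change never has a symbiont.

For a link $L\subset S^3$ we write $u(L)$ for the unlinking number. The Hopf
link has no symbiont, simply because of its linking number. The next result
shows that no linking between components is needed, and that one component can
be prescribed.

\begin{theorem}\label{thm:link}
Let $K\subset S^3$ be any knot, with $u(K)=n\geq 1$. There is a trivial link
$C$ with $2n$ components, each having linking number zero with $K$, such that
$L=K\cup C$ satisfies $u(L)=n$ and
\[
u(L\#J)=u(L)+u(J)
\]
for every knot $J$, tied into any component of $L$.
\end{theorem}

Thus two unknotted circles, which cost nothing to unlink, deprive the trefoil
or the figure-eight knot of all of its symbionts.

Finally we change the move. The \emph{band-unknotting number} $\unb(K)$, also
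called the $H(2)$-unknotting number \cite{hnt90}, is the least number of band
moves that turn $K$ into the unknot, where each move is required to produce a
knot. Ghanbarian and Jabuka \cite{gj25} found infinitely many pairs for which
$\unb$ is not additive, including pairs where the sum has smaller
band-unknotting number than a summand. We show that every non-trivial knot
belongs to a non-additive pair.

\begin{theorem}\label{thm:band}
Let $K$ be a knot with bridge number $b\geq 2$. There is a knot $J$ with
\[
\unb(K\#J)=b-1\leq \unb(J),
\]
and hence $\unb(K\#J)<\unb(K)+\unb(J)$. If the determinant of $K$ is not a
perfect square, then $J$ can be chosen so that
\[
\unb(K\#J)<\unb(J).
\]
\end{theorem}

So for band moves an arbitrary knot can be unknotted at no extra cost by a
suitable partner. The proof constructs $J$ directly from a bridge presentation
of $K$.

The tools we use are not new. Theorems \ref{thm:manifold} and \ref{thm:link}
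rest on linking numbers between lifts of a knot, which appear in the work of
Kojima and Yamasaki \cite{ky79} and are closely related to the invariants of
Schneiderman \cite{schn03}. Cha, Friedl and Powell \cite{cfp17} lift crossing
changes to covers in order to bound splitting numbers. Our observation is that
the crossing changes which alter these linking numbers are exactly the ones
that disappear from a single lift. Those that remain unknot $J$, so we never
need to know the value of $u(J)$. The band moves in Theorem \ref{thm:band} are
the saddles associated to a triple of trivial tangles, as in the tri-plane
diagrams of Meier and Zupan \cite{mz17}. The lower bounds are the homological
bound of Hoste, Nakanishi and Taniyama \cite{hnt90} and a version for several
bands of Lickorish's linking form obstruction \cite{li86}. The additional step
is to choose the third tangle so that the number of bands meets the bound.

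The three theorems are proved in Section \ref{sec:proofs}. In Section
\ref{sec:sphere} we describe what they imply for knots in $S^3$. For instance,
the twisting method of \cite{dkt1,dkt2} cannot be used to give infinitely many
twist knots a common symbiont. Section \ref{sec:further} treats the Whitehead
link and the Dehn surgery number, and Section \ref{sec:road} discusses what
remains.

\section{Proofs of the Theorems}\label{sec:proofs}

We regard a sequence of crossing changes and isotopies as a smooth homotopy
$f_t\colon S^1\to M$ through embeddings, except at finitely many times, at each
of which one strand passes transversely through another.

Let $M$ be as in Theorem \ref{thm:manifold}, let $\widetilde M$ be its
universal cover, and let $\pi$ be the group of deck transformations.

\begin{lemma}\label{lem:embed}
Every compact subset of $\widetilde M$ has a neighborhood that embeds in $S^3$.
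\end{lemma}

\begin{proof}
For the open solid torus, $\widetilde M=\mathbb{R}^3$. If $M$ is closed, then
by geometrization the universal cover of each prime summand of $M$ is $S^3$,
$\mathbb{R}^3$ or $S^2\times\mathbb{R}$ (see \cite{afw15}). The manifold
$\widetilde M$ is made of copies of these covers, each with a locally finite
family of balls removed, glued along spheres in the pattern of a tree. A
compact set lies over a finite subtree, and meets each piece inside a 3-sphere
with finitely many balls removed. Gluing finitely many punctured 3-spheres in
the pattern of a tree gives a punctured 3-sphere.
\end{proof}

Disjoint oriented closed curves $x,y$ in $\widetilde M$ have a linking number
$\lk(x,y)$, the intersection number of $y$ with a compact 2-chain bounded by
$x$. It does not depend on the chain, since $y$ is null-homologous. Let
$K\subset M$ be an oriented null-homotopic knot, and let $\widetilde K$ be one
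of its lifts, which is a closed curve. Put
\[
\ell_g(K)=\lk(\widetilde K,g\widetilde K)\quad(1\neq g\in\pi),
\qquad
w(K)=\frac12\sum_{g\neq 1}|\ell_g(K)| .
\]
The sum is finite, since a compact chain meets only finitely many translates of
$\widetilde K$. Changing the lift conjugates the indices, so $w(K)$ is an
invariant of $K$. For the trivial knot $w=0$, since its lifts bound disjoint disks.

\begin{lemma}\label{lem:lift}
Let $f_t$ be a sequence of crossing changes on a null-homotopic knot, and let
$\widetilde f_t$ be a lift of this homotopy to $\widetilde M$.
\begin{enumerate}
\item At an inessential crossing change, $\widetilde f_t$ undergoes one
crossing change, and no $\ell_g$ changes.
\item At an essential crossing change of sign $\epsilon$, $\widetilde f_t$
moves by an isotopy. There is an element $g\neq1$, in the conjugacy class of
the loop, such that $\epsilon$ is added to $\ell_g$ and to $\ell_{g^{-1}}$ (so
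$2\epsilon$ is added if $g=g^{-1}$). No other $\ell_h$ changes. In particular
$w$ changes by at most one.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $f_t(x)=f_t(y)$ with $x\neq y$. Then
$\widetilde f_t(x)=g\widetilde f_t(y)$ for a unique $g\in\pi$, and $g$
represents the loop of the crossing change. If $g=1$, each lift crosses itself
once and distinct lifts stay disjoint. If $g\neq 1$, the curve $\widetilde f_t$
stays embedded. It passes through $g\widetilde f_t$ at the point $x$, and
through $g^{-1}\widetilde f_t$ at the point $y$. Both passages have sign
$\epsilon$, because the covering map preserves orientation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:manifold}]
Lift the $n$ given crossing changes. By Lemma \ref{lem:lift}(2), the lift
$\widetilde K$ is isotopic to a lift of the trivial knot, so it bounds a disk
$D_0\subset\widetilde M$. Any two of the changes that affect the same $\ell_g$
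have the same sign, by hypothesis. So there is no cancellation, and $w(K)=n$.

Now tie $J$ into $K$ inside a small ball $B$. The knot $K\#J$ differs from $K$
by crossing changes whose loops lie in $B$. These are inessential, and so
$w(K\#J)=n$. The corresponding lift of $K\#J$ is $\widetilde K\#J$, with $J$
tied in a lift $\widetilde B$ of $B$.

Take any unknotting sequence for $K\#J$, and suppose it has $e$ essential and
$i$ inessential crossing changes. It reduces $w$ from $n$ to $0$, so $e\geq n$
by Lemma \ref{lem:lift}. The same lemma shows that the lifted homotopy has
exactly $i$ crossing changes. It runs from $\widetilde K\#J$ to a knot that
bounds a disk $D_1$.

The union of $D_0$, $D_1$, $\widetilde B$ and the image of the lifted homotopy
is compact. By Lemma \ref{lem:embed} we may embed a neighborhood of it in
$S^3$, preserving orientation. There $\widetilde K$ becomes the unknot, so
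$\widetilde K\#J$ becomes $J$, and the homotopy becomes an unknotting sequence
for $J$ with $i$ crossing changes. Hence $i\geq u(J)$, and
\[
u(K\#J)\geq n+u(J).
\]
The opposite inequality holds because we may unknot $J$ inside $B$ and then
undo the $n$ given changes. Taking $J$ trivial gives $u(K)=n$.

Finally, if $M$ is closed and is not $S^3$, then $\pi$ contains an element
$g\neq 1$, by the Poincar\'e conjecture. Push $n$ fingers out of the trivial
knot along disjoint arcs representing $g$, and clasp each with the knot, using
the same sign each time. The resulting knot satisfies the hypothesis.
\end{proof}

\smallskip

\begin{proof}[Proof of Theorem \ref{thm:link}]
Since $u(K)=n$, there are an unknot $U$ and disjoint arcs
$\alpha_1,\ldots,\alpha_n$ with endpoints on $U$ such that $K$ is obtained by
pushing a finger along each $\alpha_j$ and through $U$. Let $D$ be a disk
bounded by $U$ and transverse to the arcs.

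For each $j$ choose $j$ small disjoint disks, each crossing $\alpha_j$ once,
positively, and missing $D$ and the other arcs. Join all of these disks in a
chain, by bands that respect their orientations and avoid $D$ and the arcs. The
result is an embedded disk $E$, disjoint from $D$, with $E\cdot\alpha_j=j$. Let
$C$ be the boundary of $2n$ disjoint parallel copies of $E$.

Then $U\cup C$ is a trivial link, so $u(L)\leq n$. The component $K$ itself
needs $n$ changes, so $u(L)=n$. All linking numbers between components of $L$
are zero.

Let $c$ be any component of $C$. In the open solid torus $S^3\setminus c$ the
knot $U$ is trivial, and the loop of the $j$th crossing change has linking
number $\pm j$ with $c$. These loops are essential and pairwise non-homotopic.
Theorem \ref{thm:manifold} therefore gives:
\begin{itemize}
\item[(*)] at least $n+u(J)$ crossing changes are needed to make $K\#J$ trivial
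in $S^3\setminus c$.
\end{itemize}

Clearly $u(L\#J)\leq n+u(J)$. If $J$ is tied into a component of $C$, then that
component needs $u(J)$ self-crossing changes and $K$ needs $n$, so equality
holds. Suppose then that $J$ is tied into $K$, and that some unlinking sequence
has at most $n+u(J)-1$ changes.

The number of self-crossing changes of the component $K\#J$ is at least
$u(K\#J)$. This is at least $u(J)-n$, because $n$ changes turn $J$ into $K\#J$.
So at most $2n-1$ of the changes involve $C$.

All linking numbers vanish at the start and at the end, so any two distinct
components cross each other an even number of times. Assign each self-crossing
change to its own component. For each pair of components that cross, assign one
of their crossing changes to the first and another to the second. Every
component of $C$ that takes part in a crossing change is now assigned a change
involving $C$, and no change is assigned twice. Since $C$ has $2n$ components,
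one of them, $c$, takes part in no crossing change.

Delete the other components of $C$. The component $c$ moves by an isotopy, so
by isotopy extension we may hold it fixed. We obtain a sequence of fewer than
$n+u(J)$ crossing changes in $S^3\setminus c$, from $K\#J$ to a knot bounding a
disk disjoint from $c$. This contradicts (*).
\end{proof}

\smallskip

We turn to band moves. Write $\Sigma(K)$ for the double branched cover of $K$.
By the Montesinos trick \cite{mo75}, a band move changes $\Sigma(K)$ by an
integral surgery on a knot. So if $k$ band moves unknot $K$, then $\Sigma(K)$
is an integral surgery on a $k$-component link in $S^3$. In particular, for
each prime $p$,
\begin{equation}\label{eq:rank}
\unb(K)\geq\dim H_1(\Sigma(K);\Fp).
\end{equation}

Fix a 2-sphere $S$, a collar $S\times[-3,3]\subset S^3$, and a set $P\subset S$
of $2b$ points. An \emph{arc system} is a set
$\alpha=\{\alpha_1,\ldots,\alpha_b\}$ of disjoint arcs in $S$ whose set of
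endpoints is $P$. It determines a pairing of the points of $P$. Two arc systems
determine a link
\[
L(\alpha,\beta)=(\alpha\times\{3\})\cup(P\times[-3,3])\cup(\beta\times\{-3\}),
\]
and every knot with bridge number $b$ has this form.

\begin{lemma}\label{lem:bands}
Suppose that $K=L(\alpha,\beta)$ is a knot. There is a pairing of $P$ with the
following property. For every arc system $\gamma$ with this pairing,
$J=L(\beta,\gamma)$ and $L(\alpha,\gamma)$ are knots, and for some orientation
of $J$ there is a sequence of $b-1$ band moves, through knots, from $K\#J$ to
$L(\alpha,\gamma)$.
\end{lemma}

\begin{proof}
For any $\gamma$, place $L(\alpha,\beta)$ in $S\times[1,3]$ and
$L(\beta,\gamma)$ in $S\times[-3,-1]$. The two copies of $\beta$ then lie at
heights $1$ and $-1$, and are joined by the $b$ disjoint bands
$\beta_i\times[-1,1]$. Let $L_i$ be the link obtained by using the first $i$
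bands. Then $L_b=L(\alpha,\gamma)$. The first band meets the splitting sphere
$S\times\{0\}$ in one arc, so $L_1$ is a connected sum of $L(\alpha,\beta)$ and
$L(\beta,\gamma)$. The number of components of each $L_i$ depends only on the
pairings.

For a subset $I\subset\{2,\ldots,b\}$, let $\tau_I$ be the permutation of $P$
that exchanges the endpoints of $\beta_i$ for each $i\in I$. Give $\gamma$ the
image under $\tau_I$ of the pairing of $\alpha$. Since $\tau_I$ preserves the
pairing of $\beta$, the link $L(\beta,\gamma)$ is a knot.

Forget the embedding in $S^3$. We then have two copies of one circle, and the
$i$th band joins the two copies of $\beta_i$, with a half twist exactly when
$i\in I$. The number of components of $L_i$ depends only on
$I\cap\{2,\ldots,i\}$. If $L_{i-1}$ is connected, then exactly one of the two
ways of attaching the $i$th band is non-orientable, and this one leaves $L_i$
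connected. So we can choose $I$ inductively to make $L_1,\ldots,L_b$ all
connected.
\end{proof}

Put $k=b-1$. Let $F$ be the double cover of $S$ branched over $P$, a surface of
genus $k$. For an odd prime $p$, let $H=H_1(F;\Fp)$, with its intersection form
$\langle\ ,\ \rangle$. The arcs of a system $\gamma$ lift to $b$ disjoint
curves in $F$. Any $k$ of them are a meridian system for the handlebody that
double covers the trivial tangle determined by $\gamma$. They span a Lagrangian
subspace $\Lambda_\gamma\subset H$, and
\begin{equation}\label{eq:homology}
H_1(\Sigma(L(\alpha,\beta));\Fp)=H/(\Lambda_\alpha+\Lambda_\beta).
\end{equation}

\begin{lemma}\label{lem:lagrangian}
Let $\alpha$ be an arc system, and let $\Lambda$ and $\Lambda'$ be Lagrangian
complements to $\Lambda_\alpha$ in $H$. There is an orientation preserving
diffeomorphism $h$ of $S$, fixing $\alpha$ pointwise, with a lift
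$\widetilde h$ to $F$ such that $\widetilde h_*\Lambda=\Lambda'$.
\end{lemma}

\begin{proof}
Let $a_1,\ldots,a_k$ be the classes of the lifts of
$\alpha_1,\ldots,\alpha_k$. They are a basis of $\Lambda_\alpha$. For a
symmetric $k\times k$ matrix $s$ over $\Fp$, put
\[
\phi_s(x)=x+\sum_{i,j}s_{ij}\langle x,a_i\rangle a_j .
\]
Since $\Lambda_\alpha$ is isotropic, $\phi_s\phi_t=\phi_{s+t}$. Let
$x_1,\ldots,x_k$ be the basis of $\Lambda$ with
$\langle x_i,a_j\rangle=\delta_{ij}$. The complement $\Lambda'$ has a basis of
the form $x_i+\sum_j s_{ij}a_j$, and $s$ is symmetric because $\Lambda'$ is
isotropic. So $\Lambda'=\phi_s\Lambda$, and it is enough to realize every
$\phi_s$.

Let $\delta_i$ bound a disk in $S$ that contains $\alpha_i$ and misses the
other arcs. It lifts to two curves, each homologous to $\pm a_i$. For
$i<j\leq k$, let $\delta_{ij}$ bound a disk that contains $\alpha_i$ and
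$\alpha_j$ and misses the other arcs. This disk lifts to a twice-punctured
torus, which the lifts of $\alpha_i$ and $\alpha_j$ cut into two pairs of
pants. So $\delta_{ij}$ lifts to two curves, each homologous to
$\pm(a_i+\epsilon a_j)$, for one sign $\epsilon$.

A Dehn twist about one of these curves in $S$ fixes $\alpha$, and lifts to the
product of the twists about its two lifts. With the appropriate handedness it
acts on $H$ by $x\mapsto x+2\langle x,v\rangle v$, where $v=a_i$ or
$v=a_i+\epsilon a_j$. In terms of matrix units, these are the maps $\phi_s$ with
\[
s=2E_{ii}\qquad\text{and}\qquad
s=2(E_{ii}+E_{jj}+\epsilon E_{ij}+\epsilon E_{ji}).
\]
Since $p$ is odd, these matrices generate the additive group of symmetric
matrices over $\Fp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:band}]
Write $K=L(\alpha,\beta)$, let $d$ be the determinant of $K$, and choose an odd
prime $p$ that does not divide $d$. By (\ref{eq:homology}), $\Lambda_\beta$ is
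a complement to $\Lambda_\alpha$.

Take the pairing given by Lemma \ref{lem:bands}. Together with the pairing of
$\alpha$ it forms a single cycle. Following this cycle, join the arcs of
$\alpha$ one after another by disjoint arcs in $S$. This is always possible,
since a disjoint union of arcs does not separate $S$. We obtain an arc system
$\gamma_0$, with the required pairing, for which $\alpha\cup\gamma_0$ is a
simple closed curve. So $L(\alpha,\gamma_0)$ is the unknot, and
$\Lambda_{\gamma_0}$ is also a complement to $\Lambda_\alpha$.

Lemma \ref{lem:lagrangian} gives a diffeomorphism $h$, fixing $\alpha$, with
$\widetilde h_*\Lambda_{\gamma_0}=\Lambda_\beta$. Put
\[
\gamma=h(\gamma_0),\qquad J=L(\beta,\gamma).
\]
Since $h$ fixes $P$, the system $\gamma$ has the same pairing as $\gamma_0$.
Applying $h$ in every level of the collar, and extending over the two
complementary balls, gives a homeomorphism of $S^3$ that carries
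$L(\alpha,\gamma_0)$ to $L(\alpha,\gamma)$. So $L(\alpha,\gamma)$ is the
unknot. By Lemma \ref{lem:bands}, $J$ is a knot and, once it is suitably
oriented, $\unb(K\#J)\leq k$.

On the other hand $\Lambda_\gamma=\Lambda_\beta$, so (\ref{eq:homology}) gives
\[
H_1(\Sigma(K\#J);\Fp)\cong H_1(\Sigma(J);\Fp)\cong\Fp^{\,k}.
\]
By (\ref{eq:rank}), $\unb(K\#J)=k\leq\unb(J)$. Since $\unb(K)\geq1$, this
proves the first assertion.

Now suppose that $d$ is not a square. By quadratic reciprocity and Dirichlet's
theorem, we can choose $p\equiv 1\pmod 4$ so that $d$ is a quadratic
non-residue modulo $p$. We claim that then $\unb(J)>k$.

If not, both $\Sigma(J)$ and $\Sigma(K\#J)=\Sigma(K)\#\Sigma(J)$ are integral
surgeries on $k$-component links. Let $Q_0$ and $Q_1$ be the respective linking
matrices, so that $\det Q_1=\pm d\det Q_0$. Both manifolds have $k$-dimensional
first homology over $\Fp$, so both matrices are zero modulo $p$.

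Since $p\nmid d$, the $p$-primary parts of the two linking forms are isometric.
Over the local ring $R=\mathbb{Z}_{(p)}$ these are the forms $-Q_i^{-1}$ on
$R^k/Q_iR^k$. Lift an isometry $R^k/Q_1R^k\to R^k/Q_0R^k$ to a matrix $A$ over
$R$. Then
\[
A^{T}Q_0^{-1}A=Q_1^{-1}+B
\]
for some matrix $B$ over $R$. Multiplying by $Q_1$ and taking determinants
gives
\[
\pm d\,(\det A)^2=\det(I+BQ_1)\equiv 1\pmod p .
\]
As $-1$ is a square modulo $p$, so is $d$. This contradiction completes the proof.
\end{proof}

\smallskip

The smallest instance is $K=3_1$, with $b=2$ and $p=5$. Here arc systems are
recorded by slopes, and we may take $\alpha$, $\beta$, $\gamma$ to have slopes
$\infty$, $1/3$ and $2$. The partner $J$ is the figure-eight knot, and the
proof gives $\unb(3_1\#4_1)=1<\unb(4_1)$.

\section{Consequences for knots in the 3-sphere}\label{sec:sphere}

The infinite families of symbionts in \cite{dkt1,dkt2} are built from one
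unknotting sequence, together with a circle about which the partner can be
twisted without affecting the outcome. It is natural to try twisting the
summand of unknotting number one in the same way. Both $3_1$ and $4_1$ are
twist knots, so this might be expected to give symbionts for infinitely many
twist knots. Theorem \ref{thm:manifold} shows that it cannot.

Let $W\cup c$ be the Whitehead link, and let $W_m$ be the twist knot obtained
from $W$ by $m$ full twists along $c$. In the solid torus $S^3\setminus c$, the
knot $W$ is obtained from the trivial knot by one crossing change, whose loop
generates the fundamental group. So Theorem \ref{thm:manifold} applies to $W$,
with $n=1$.

\begin{corollary}\label{cor:twist}
Let $J$ be any knot, and fix a sequence of $N$ crossing changes on $W\#J$ in
the complement of $c$. Twisting along $c$ turns it into a sequence of crossing
changes on $W_m\#J$. If this sequence ends at the unknot for infinitely many
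$m$, then $N\geq 1+u(J)$.
\end{corollary}

\begin{proof}
Let $W'\subset S^3\setminus c$ be the final knot of the fixed sequence. Kouno,
Motegi and Shibuya \cite{kms92} proved that if a knot in an unknotted solid
torus has wrapping number at least two, then twisting produces any given knot
type only finitely many times. So $W'$ has wrapping number at most one. Its
winding number is zero, so its wrapping number is zero, and $W'$ lies in a ball
in $S^3\setminus c$. Twisting therefore does not change its knot type, and $W'$
is trivial in $S^3\setminus c$. Now apply Theorem \ref{thm:manifold}.
\end{proof}

There is a similar restriction for satellite knots.

\begin{corollary}\label{cor:satellite}
Let $K$ be a Whitehead double, with any twisting, of a non-trivial knot. Let
$V$ be the open companion solid torus, and tie $J$ into $K$ inside $V$. If $K$
and $J$ are symbionts, then no minimal unknotting sequence for $K\#J$ can be
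carried out inside $V$.
\end{corollary}

\begin{proof}
The solid torus $V$ is knotted. So a knot in $V$ that is trivial in $S^3$ lies
in a ball in $V$, and is trivial in $V$. By Theorem \ref{thm:manifold}, an
unknotting sequence inside $V$ has at least $1+u(J)=u(K)+u(J)$ crossing changes.
\end{proof}

\section{Further examples}\label{sec:further}

The link in Theorem \ref{thm:link} has at least three components. Two
components are enough if we do not prescribe the knot $K$.

\begin{corollary}\label{cor:whitehead}
The Whitehead link $L$ satisfies $u(L\#J)=1+u(J)$ for every knot $J$.
\end{corollary}

\begin{proof}
The upper bound is clear, since $u(L)=1$. By the symmetry of the link, we may
assume that $J$ is tied into $W$. Any unlinking sequence contains at least
$u(J)$ self-crossing changes of $W\#J$, since $W$ is unknotted. If it also
contains a change involving $c$, we are done. Otherwise it takes place in
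$S^3\setminus c$, and Theorem \ref{thm:manifold} applies.
\end{proof}

The proof of Theorem \ref{thm:band} also has a counterpart for 3-manifolds. The
\emph{Dehn surgery number} $s(Y)$ of a closed connected oriented 3-manifold is
the least number of components of a link in $S^3$ having a surgery that yields $Y$.

\begin{theorem}\label{thm:surgery}
Let $Y\neq S^3$ be a rational homology sphere of Heegaard genus $g$. There is a
rational homology sphere $Z$ with $s(Y\#Z)=g\leq s(Z)$. In particular
$s(Y\#Z)<s(Y)+s(Z)$.
\end{theorem}

\begin{proof}
Let $(F,\alpha,\beta)$ be a genus $g$ Heegaard diagram for $Y$. Choose a prime
$p$ not dividing $|H_1(Y)|$, and a system $\gamma_0$ for which
$(F,\alpha,\gamma_0)$ is a diagram of $S^3$. We use the notation of Lemma
\ref{lem:lagrangian}, with $a_i=[\alpha_i]$.

Dehn twists about the curves $\alpha_i$, and about band sums of two of them,
fix $\alpha$ up to isotopy. They act on $H_1(F;\Fp)$ as generators of the group
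of all maps $\phi_s$. So some product $h$ of these twists carries
$\Lambda_{\gamma_0}$ to $\Lambda_\beta$. Put $\gamma=h(\gamma_0)$, and let $Z$
have diagram $(F,\beta,\gamma)$. Then $(F,\alpha,\gamma)$ is still a diagram of
$S^3$, and $\dim H_1(Z;\Fp)=g$.

The order of $H_1(Z)$, interpreted as zero when the group is infinite, is the
absolute value of a determinant. This determinant is a polynomial in the
entries of an integral symmetric matrix $s$, which we are free to change modulo
$p$. Its top degree part is $\pm|H_1(Y)|\det s$, so the polynomial is not zero.
Hence we may choose $h$ to make $Z$ a rational homology sphere.

Perform surgery on the $g$ curves $\beta_i\subset F\subset S^3$, using the
framing given by $F$. This amounts to cutting along $F$, attaching 2-handles
along $\beta$ to both sides, and regluing along the resulting sphere. The
outcome is $Y\#Z$. So $s(Y\#Z)\leq g$, and the first homology over $\Fp$ shows
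that $s(Y\#Z)\geq g$ and $s(Z)\geq g$.
\end{proof}

\section{The road forward}\label{sec:road}

The two parts of this paper point in opposite directions, and the difference
can be traced to one feature of the moves. In Lemma \ref{lem:bands}, band moves
reconnect the strands of $K$ to those of $J$, so that the two copies of $\beta$
cancel however complicated they are. Crossing changes cannot reconnect strands.
They preserve the homotopy class of a knot in the complement of any curve that
they avoid, and this is what allows them to be lifted to a cover.

Theorem \ref{thm:manifold} shows that a proof of Conjecture \ref{conj:bh} must
use the simple connectivity of $S^3$ in an essential way. By Theorem
\ref{thm:link}, no such proof can be insensitive to the presence of a few extra
unknotted circles. These results do not yield a counterexample in $S^3$. A
curve in the complement of a knot is not part of the knot, and so an unknotting
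sequence may cross it, or remain linked with it, at no cost.

The conjecture can be reduced to a rather special class of knots. If $K$ has no
symbiont, then neither does its reversed mirror image $-K$. If $K$ and $K'$
have none, then $u(K\#K'\#J)=u(K)+u(K')+u(J)$ for all $J$, so $K\#K'$ has none.
By \cite[Lemma~4.1]{bh26}, a knot in a minimal unknotting sequence for a knot
without symbionts also has none. Conjecture \ref{conj:bh} is therefore
equivalent to its restriction to the ribbon knots $K\#{-K}$ with $u(K)=1$.

Corollaries \ref{cor:twist} and \ref{cor:satellite} suggest where to look for a
counterexample. Highly twisted twist knots approximate the Whitehead link,
which has no symbiont. A Whitehead double can be helped by a partner only
through a sequence that leaves its companion solid torus.

\begin{question}
Is there a twist knot, or a Whitehead double of a non-trivial knot, with
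unknotting number one and no symbiont?
\end{question}

It also remains open whether a connected sum can have smaller unknotting number
than one of its summands \cite[Problem~10]{la17}. For band moves, Theorem
\ref{thm:band} shows that every knot of non-square determinant can cause such a
drop. We do not know whether the condition on the determinant is needed.

\end{document}
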